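\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sys}{sys}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exponentially many critical points of the Riesz energy on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riesz $s$-energy of $n$ points on the two-sphere is expected to have a number of critical points that grows exponentially in $n$. We prove this for every exponent $s$ above an absolute constant and for every large $n$. The energy is treated as an exponential average of logarithmic distances, in the way that Chen averages geodesic-length functions on the moduli space of curves. The critical points are assembled from eutactic pieces on a hierarchy of scales. They are nondegenerate modulo rotations and have Morse index $n-6$.

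For every $s>0$, including the Coulomb case, a separate argument gives a stretched exponential lower bound along a sequence of $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Riesz energy of a finite set $X$ on the unit sphere $S^2\subset\R^3$,
$$E_s(X)=\sum_{\{p,q\}\subset X}|p-q|^{-s},\qquad s>0,$$
is a basic object in potential theory, discrete geometry and statistical physics; see \cite{BHS}. For $s=1$ it is the energy in Thomson's problem. As $s\to\infty$, its minimization becomes the Tammes packing problem.

Its critical points are believed to be exponentially numerous in $n=\#X$. The belief goes back to experiments of Erber and Hockney \cite{EH} on stable configurations. It agrees with Stillinger's heuristics \cite{St} and with later computations of minima and saddles \cite{CGS,MCCKW}, and it is still described as an expectation in \cite{AW}.

Little has been proved. Cl\'ement and Steinerberger \cite{CS} state the problem for the critical points of $E_s$ on $S^2$ and note the absence of rigorous results. They prove a version on the flat torus: for infinitely many $n$ there are at least $\exp(c\sqrt n)$ critical points, provided that $s\ge5\log n$. This is the closest earlier result that we know.

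In this paper we prove exponential growth on the sphere, for all large $n$ and for exponents that do not depend on $n$.

The idea comes from Teichm\"uller theory. Chen \cite{Chen} replaces the systole $\min_\gamma l_\gamma$ of a hyperbolic surface by $\sys_T=-T\log\sum_\gamma e^{-l_\gamma/T}$. For small $T$ he separates the shortest geodesics from an exponentially small tail, and finds a nondegenerate critical point near each eutactic surface in the sense of Akrout \cite{Ak}. He also builds critical points out of smaller ones, and the indices add. The Riesz energy is a function of the same kind, since
$$-T\log E_{1/T}(X)=-T\log\sum_{\{p,q\}}e^{-\frac1T\log|p-q|}.$$
We follow this scheme, although no theorem of \cite{Chen} is used. Related ideas appear in the Morse theory of hard spheres \cite{BBK,KKLS} and in the large-exponent limit for the field of point charges \cite{GNS}.

\begin{definition*}
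Let $\N_s(n)$ be the number, possibly infinite, of $n$-point subsets of $S^2$ that are critical for $E_s$, counted up to isometry. A critical configuration is \emph{nondegenerate} if the kernel of its Hessian consists of the infinitesimal rotations.
\end{definition*}

\begin{main}[Part I]
There are absolute constants $s_0,n_0,c>0$ such that
$$\N_s(n)\ge e^{cn}\qquad\text{for all }s\ge s_0\text{ and all }n\ge n_0.$$
\end{main}

The configurations that we count are isolated modulo rotations, and their index is known.

\begin{main}[Part II]
The bound of Part I still holds if one counts only the nondegenerate critical configurations of Morse index $n-6$.
\end{main}

The difficulty is to keep $T=1/s$ fixed while $n$ grows. Our building block is a \emph{chain}, a row of equally spaced points on a geodesic. We start from chains along the edges of an octahedron. Between two nearly parallel chains we insert $128$ short rungs with twice the spacing, we group the rungs in pairs, and we repeat. The doubled spacing makes the forces at each level exponentially small in $s$ compared with those at the level before. Nevertheless the number of points doubles at each level. The last level therefore holds a fixed proportion of all the points, in chains of bounded size, and these sizes can be chosen freely.

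For the remaining exponents we prove a weaker bound by a different method.

\begin{main}[Part III]
Let $s>0$ and $\beta>\max\{1,2/s\}$. For all sufficiently large $m$ and all $k\ge m^\beta$,
$$\N_s(km)\ge2^{m-2}.$$
\end{main}

\begin{remark}
The constant $s_0$ is effective but large, and we do not compute it. Exponential growth for $s<s_0$ is not proved here. For Thomson's problem, Part III gives $\exp(n^{1/3-o(1)})$ along a sequence of $n$. The critical points in Parts I and II are saddles, so the corresponding question about local minima also remains open.
\end{remark}

Section \ref{prelim} collects the facts about a single chain. Section \ref{scaffold} builds the hierarchy and estimates the tail of the energy. In Section \ref{behavior} we deform the hierarchy to a critical point and compute its index, and in Section \ref{count} we count the results. Part III is proved in Section \ref{rings}, and two consequences are given in Section \ref{applications}. A table of notation follows the last section.

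\section{Preliminaries and a few lemmas}\label{prelim}

\subsection{Torque}
For distinct $p,q\in S^2$ let
$$\tau(p,q)=\frac{p\times q}{|p-q|^{s+2}}=-\tau(q,p).$$
Then $p\times\nabla_p|p-q|^{-s}=s\,\tau(p,q)$. So $X$ is critical if and only if $\sum_{q\ne p}\tau(p,q)=0$ for every $p\in X$. If $p$ and $q$ are at spherical distance $\theta$, then
$$|\tau(p,q)|=F(\theta):=\cos\tfrac\theta2\,\bigl(2\sin\tfrac\theta2\bigr)^{-s-1}\le|p-q|^{-s-1}.$$
Logarithmic differentiation gives
\begin{equation}\label{stiff}
-F'(\theta)\ge\frac{s}{2\theta}F(\theta)\qquad(0<\theta\le1).
\end{equation}

A dot denotes the first variation when each point $p$ moves with velocity $v_p\in T_pS^2$. For any $a>0$, put $b=(q-p)/a$ and $w=(v_q-v_p)/a$. Since $p\times q=p\times(q-p)$,
\begin{equation}\label{var}
a^{s+1}\dot\tau(p,q)=|b|^{-s-2}\Bigl(v_p\times b+p\times w-(s+2)\frac{b\cdot w}{|b|^2}\,p\times b\Bigr).
\end{equation}
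In particular,
\begin{equation}\label{varbound}
|\dot\tau(p,q)|\le|p-q|^{-s-1}\Bigl(|v_p|+(s+3)\frac{|v_p-v_q|}{|p-q|}\Bigr).
\end{equation}

\subsection{Chains}
A \emph{chain} is a sequence $p_0,\dots,p_k$ of points of $S^2$, with $k\ge2$. The points $p_0,p_k$ are its \emph{ends}, the others are its \emph{inner points}, and consecutive pairs are its \emph{bonds}. We write $\tau_i=\tau(p_{i-1},p_i)$.

A chain is \emph{straight} if its points are equally spaced, at spherical distance $\theta$, along a geodesic arc of length $k\theta\le2$. Then $\tau_i=F\nu$ for all $i$, where $F=F(\theta)$ and $\nu$ is a pole of the great circle. With its ends held fixed, a straight chain is eutactic: the differentials of its shortest distances sum to zero. We write a variation of a straight chain as
$$v_i=x_i\,\nu\times p_i+y_i\,\nu .$$

\begin{lemma}\label{chain}
Let $s\ge4$. Suppose that a variation of a straight chain satisfies $|\dot\tau_i-\dot\tau_1|\le\rho F$ for all $i$, and let $D=|v_0|+|v_k-v_0|/|p_k-p_0|$. Then, with absolute implied constants,
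$$\frac{|v_i-v_{i-1}|}{\theta}=O(D+\rho),\qquad \dot\tau_i=\frac{F'(\theta)}{k}(x_k-x_0)\,\nu+O\bigl(F(D+\rho)\bigr).$$
\end{lemma}

\begin{proof}
Differentiating $|\tau_i|$ gives $\dot\tau_i\cdot\nu=F'(\theta)(x_i-x_{i-1})$. Averaging over $i$, we find
$$\dot\tau_i\cdot\nu=\frac{F'(\theta)}k(x_k-x_0)+O(\rho F).$$
Also $|x_k-x_0|\le|v_k-v_0|+|v_0||p_k-p_0|\le Dk\theta$. By \eqref{stiff}, $x_i-x_{i-1}=O(\theta(D+\rho))$.

Differentiating $\tau_i\cdot p_l=0$ gives $\dot\tau_i\cdot p_l=-Fy_l$ for $l=i-1,i$. Hence
\begin{equation}\label{transverse}
F(y_i-y_{i-1})=-\dot\tau_i\cdot(p_i-p_{i-1}).
\end{equation}
Summing over $i$ gives $\dot\tau_1\cdot(p_k-p_0)=-F(y_k-y_0)+O(\rho Fk\theta)$, and we also have $\dot\tau_1\cdot p_0=-Fy_0$. The vectors $p_0$ and $p_k-p_0$ span $\nu^\perp$, and the angle between them lies in $[\frac\pi2,\frac\pi2+1]$. So the component of $\dot\tau_1$ in $\nu^\perp$ is $O(F(D+\rho))$, and the same holds for every $\dot\tau_i$. This proves the second formula.

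By \eqref{transverse}, $y_i-y_{i-1}=O(\theta(D+\rho))$. Summing the increments gives $x_i=O(D+\rho)$, and the first formula follows.
\end{proof}

Let $f(\theta)=(2\sin\frac\theta2)^{-s}$, so that $f'=-sF$. The \emph{bond energy} of a chain is $\sum_i f(\theta_i)$, where $\theta_i$ is the spherical length of the $i$-th bond.

\begin{lemma}\label{chainindex}
With its ends fixed, a straight chain is a nondegenerate critical point of its bond energy. The index equals the number $k-1$ of inner points.
\end{lemma}

\begin{proof}
Use longitude and latitude along the great circle. The spherical law of cosines gives the Hessian
$$f''(\theta)\sum_i(x_i-x_{i-1})^2+\frac{f'(\theta)}{\sin\theta}\sum_i\bigl((y_i^2+y_{i-1}^2)\cos\theta-2y_iy_{i-1}\bigr),$$
with $x_0=x_k=y_0=y_k=0$. The second sum has the eigenvalues $2\cos\theta-2\cos(h\pi/k)$ for $1\le h<k$. These are positive because $k\theta<\pi$. Finally, $f''>0>f'$.
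\end{proof}

\subsection{The octahedron}
The points $\pm e_1,\pm e_2,\pm e_3$ are joined by twelve geodesic edges of length $\pi/2$. Let $\dot\ell_e$ be the variation of the length of an edge $e$.

\begin{lemma}\label{rigid}
There is $c_0>0$ such that every variation of the six vertices with $v_{e_3}=0$ and $v_{e_1}\cdot e_2=0$ satisfies $\sum_e\dot\ell_e^2\ge c_0\max_p|v_p|^2$.
\end{lemma}

\begin{proof}
For the edge $pq$ we have $\dot\ell=-(v_p\cdot q+p\cdot v_q)$. Suppose that all twelve of these vanish. The edges at $e_3$ show that $v_q\cdot e_3=0$ for the four equatorial vertices $q$, so $v_{e_1}=0$. We then get, in turn, $v_{\pm e_2}=0$, $v_{-e_1}=0$ and $v_{-e_3}=0$. So the quadratic form is positive definite.
\end{proof}

\section{The scaffold and its tail}\label{scaffold}

Let $\delta>0$ be small, and let $K\ge1000$ and $J\ge2$ be integers. Put
$$\kappa=s^{-3},\qquad\eta=\delta+K^{-1}+\kappa/\delta,$$
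$$L_0=\delta,\qquad L_j=16^{1-j}\delta\quad(j\ge1),\qquad a_j=2^{j-J}L_J/K\quad(0\le j\le J).$$
Thus $a_{j+1}=2a_j$ and $a_j\le L_j/K$, and $L_j/a_j=32^{J-j}K$ for $j\ge1$. In Subsections \ref{construction} and \ref{separation}, the implied constants are absolute and $\eta$ is smaller than a suitable absolute constant.

\subsection{Construction}\label{construction}
The \emph{scaffold} consists of six \emph{vertices} and of chains of levels $0,1,\dots,J$. The level $\lev(p)$ of a point is $0$ if $p$ is a vertex. Otherwise it is the level of the chain of which $p$ is an inner point. Every chain is straight when it is \emph{born}, and its points may move afterwards. We let $a_P$ be the Euclidean length of the bonds of a chain $P$ at birth.

Let $X^j$ be the placement of the points of level at most $j$ just after the birth of level $j$. Let $p^j$ be the position of $p$ in $X^j$. The vertices born at $e_1$ and $e_3$ are called $V_1$ and $V_3$. To remove the rotations we work in the \emph{slice} $\{V_3=e_3,\ V_1\cdot e_2=0\}$.

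\begin{definition}
A placement of the points of level at most $m$ is \emph{admissible} if it lies in the slice and
\begin{equation}\label{adm}
|(p-q)-(p^j-q^j)|\le\kappa\,|p^j-q^j|\qquad\text{whenever }\lev(p),\lev(q)\le j\le m.
\end{equation}
\end{definition}

Taking $q=V_3$ gives $|p-p^j|\le2\kappa$.

We obtain $X^{j+1}$ by adding chains to an admissible placement $Y^j$ of the levels up to $j$, so $X^{j+1}$ is again admissible. In this section the $Y^j$ are arbitrary. In Section \ref{behavior} they will be critical points.

A \emph{chart of scale $L$ at $z\in S^2$} is the orthogonal projection to $T_zS^2$, in orthonormal coordinates $(x,y)$, followed by division by $L$. We use it only within distance $O(L)$ of $z$, and only for $L\le\delta$. Up to errors $O(\delta)$ in $C^1$, geodesics in a chart are straight lines and changes of chart are similarities. We regard a chain as a curve by joining consecutive points with geodesic arcs.

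The chains of each level $j\ge1$ will come in pairs, called \emph{twins}.

\begin{definition}
Twins $P,P'$ of level $j$ are \emph{$\xi$-parallel} if there is a chart of scale $L_j$, centered at a point of $P$ with middle index, with the following property. The chains $P$ and $P'$ contain the graphs of two functions on $[-0.4,0.4]$ that are $\xi$-close, in value and in slope, to the constants $0$ and $1/16$.
\end{definition}

\emph{Level $0$.} The vertices are born at $\pm e_1,\pm e_2,\pm e_3$. On each edge of the octahedron we place a straight chain with $\lceil\pi/(2a_0)\rceil$ bonds.

\emph{Level $1$.} For $h=1,2$, let $\Gamma_h$ be the great circle whose highest point has latitude $hL_2$ and longitude $\pi/4$. It crosses the edges $e_1e_3$ and $e_2e_3$ at latitude $(1+O(\delta))hL_2/\sqrt2$, and at angles $\pi/2+O(\delta)$. On the corresponding two chains of $Y^0$, take the points nearest to the crossings. Join them by a straight chain with $\lceil\ell/a_1\rceil$ bonds, where $\ell$ is their spherical distance. The two chains so obtained are twins.

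\emph{Level $j+1$, for $1\le j<J$.} Let $P,P'$ be twins of level $j$ in $Y^j$, with a chart in which they are parallel as in Lemma \ref{parallel} below. Put
$$x_h=(h-64.5)/256,\qquad1\le h\le128.$$
For each $h$, take the points of $P$ and of $P'$ on the two graphs whose abscissae are nearest to $x_h$, and join them by a straight chain. These $128$ chains are the \emph{children} of $P$ and $P'$. The children numbered $2i-1$ and $2i$ are twins.

If $j+1<J$, every child has $32^{J-j-1}K$ bonds. Each chain of level $J$ may have \emph{any} number of bonds in $[K/2,K]$.

\begin{lemma}\label{parallel}
There is an absolute constant $C_0$ such that all twins are $C_0\eta$-parallel in every admissible placement. If the twins have children, they have a chart in which they are $O(\eta)$-parallel and the $h$-th child is $O(\eta)$-close in $C^1$ to the segment $\{x_h\}\times[0,1/16]$.
\end{lemma}

\begin{proof}
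The twins of level $1$ are born within $O(a_0+\kappa)$ of $\Gamma_1$ and $\Gamma_2$. Since $(a_0+\kappa)/L_1\le\eta$, they are $O(\eta)$-parallel at birth.

Suppose that twins of level $j$ are $10^{-4}$-parallel in $Y^j$. In their chart, the ends of the $h$-th child have abscissa $x_h+O(K^{-1})$, and ordinates within $10^{-4}$ of $0$ and $1/16$. So this child is born within $O(\delta+K^{-1})$ of the line $x=x_h$, in position and in direction. Its length is between $0.99L_{j+1}$ and $1.01L_{j+1}$. Since $16(x_{h+1}-x_h)=1/16$, the new twins are $O(\delta+K^{-1})$-parallel at birth, even over $[-0.45,0.45]$. The constant here does not depend on how well the parents are aligned. This is why errors do not accumulate from level to level.

By \eqref{adm}, passing to any later admissible placement changes these pictures by $O(\kappa)$ in $C^1$, if each chart is moved along with its center. The first statement follows by induction on $j$, provided that $C_0\eta\le10^{-4}$. The second follows on using $C_0\eta$ in place of $10^{-4}$ as the bound for the ordinates.
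\end{proof}

\subsection{Separation}\label{separation}
Two chains \emph{touch} if they have a point of the scaffold in common. By construction, touching chains share exactly one point, and their levels differ by at most one. The shared point is an end of the chain of higher level, or a vertex if both levels are $0$. A chain touches at most $130$ others.

\begin{lemma}\label{sep}
The following hold in every admissible placement. Let $P$ be a chain of level $j$.
\begin{enumerate}
\item[(a)] The length of $P$ is $\pi/2+O(\eta)$ if $j\le1$, and $(1+O(\eta))L_j$ if $j\ge2$. If $j<J$, then $a_P/a_j=1+O(\eta)$. If $j=J$, then $1-O(\eta)\le a_P/a_j\le2+O(\eta)$.
\item[(b)] If a chain $Q$ touches $P$ at $A$, then $|p-q|^2\ge\frac14(|p-A|^2+|q-A|^2)$ for all $p\in P$ and $q\in Q$.
\item[(c)] If a chain $Q$ of level $l$ does not touch $P$, then the distance between them is at least $L_{\min\{j,l\}}/100$.
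\item[(d)] If $p$ is an inner point of $P$, then every other point, except its two neighbors in $P$, is at distance at least $1.01a_P$ from $p$. If $j=0$, the same holds for a vertex, except for its four neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the construction and Lemma \ref{parallel}.

(b) Let $r=|p-A|$ and $r'=|q-A|$. Up to a relative error $O(\kappa)$, the vectors $p-A$ and $q-A$ are chords of geodesic arcs from $A$ of length at most $2$. The angle between these arcs is at least $\pi/2-O(\eta)$. The cosine of the angle between the chords is therefore at most $rr'/4+O(\eta)$, which is less than $3/4$. This proves (b). It also shows that
\begin{equation}\label{pyth}
|p-q|^2\ge0.99\,(r^2+r'^2)\qquad\text{if }r,r'\le10a_P .
\end{equation}

(c) The \emph{core} of a pair of twins of level $i$ is the rectangle $[-\frac14,\frac14]\times[0,\frac1{16}]$ in their chart. Their children lie within $O(\eta L_i)$ of it. Every point on a chain of level $i'\ge2$ is within $0.6L_{i'}$ of a parent chain. Since $0.6(L_{i+2}+L_{i+3}+\cdots)=0.64L_{i+2}$, all descendants of the twins lie within $L_{i+2}$ of the core.

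Suppose first that $P$ and $Q$ have positive levels. Take the last pair of twins of which both are members or descendants, and let $i$ be its level. There are three cases.
\begin{itemize}
\item If $P$ and $Q$ are these twins, their distance is at least $L_i/25$.
\item Suppose that one is a member and the other is a descendant. The descendant is not a child, since children touch both twins. So it lies within $L_{i+3}$ of the core of a pair of children. In the chart of scale $L_i$, that core has ordinates in $[\frac1{64},\frac3{64}]$, up to $O(\eta)$. The distance is thus at least $L_i(\frac1{64}-\frac1{4096}-O(\eta))\ge L_i/100$.
\item Otherwise $P$ and $Q$ belong to, or descend from, different pairs of children. They lie within $L_{i+3}+O(\eta L_i)$ of two vertical strips that are $L_{i+2}$ apart. The distance is at least $L_{i+1}/25$, and both levels are at least $i+1$.
\end{itemize}
Finally, two chains of level $0$ that do not touch are more than $1$ apart. A chain of level $1$ stays at least $\delta/25$ from the chains of level $0$ that it does not touch. The descendants of the first twins stay at least $L_2/2$ from all chains of level $0$.

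(d) Let $p$ be an inner point of $P$. The points of $P$ in question are at least $1.9a_P$ from $p$. By (c), the chains that do not touch $P$ are at least $L_j/100\ge3a_P$ from $p$.

Now let $q\notin P$ lie on a chain that touches $P$ at $A$. By (b) we may assume that $r,r'\le10a_P$. If $A$ is an end of $P$, then (a) gives $r\ge0.999a_P$ and $r'\ge0.24a_P$. If $A$ is an inner point of $P$, then $r'\ge1.9a_P$. In both cases \eqref{pyth} gives $|p-q|\ge1.01a_P$.

For a vertex, a chain that does not contain it fails to touch one of the four chains that do. So (c) applies to it.
\end{proof}

\subsection{The tail}
Fix $\delta$ and an integer $K_0$ so that the preceding subsections apply whenever $K\ge K_0$ and $s$ is large. From now on $K\ge K_0$. The letter $C$ denotes constants that do not depend on $s$, $J$, $K$ or the choices made in the construction.

Let $P=(p_0,\dots,p_k)$ be a chain of level $j$, and let $1\le i\le k$. Define
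$$\mathcal R(P,i)=\bigl\{(p_h,q):\ 1\le h<i,\quad q\notin\{p_1,\dots,p_{i-1}\},\quad q\ne p_{h\pm1}\bigr\}.$$
For a vertex $V$, let $\mathcal R(V)$ be the set of pairs $(V,q)$ such that $q\neq V$ is not a neighbor of $V$. In this case we take $j=0$, and $P$ is any chain of level $0$.

\begin{lemma}\label{tail}
Let $\lambda\ge2$. There is $C=C(\lambda)$ such that, for $s$ large in terms of $\lambda$, in every admissible placement and for each of the sets $\mathcal R$ above,
$$\sum_{(p,q)\in\mathcal R}\lambda^{\max\{\lev(q)-j,\,0\}}\,|p-q|^{-s-1}\le C\cdot1.01^{-s}\,a_P^{-s-1}.$$
\end{lemma}

\begin{proof}
Write $a=a_P$, and call the power of $\lambda$ the \emph{weight} of the pair. For $R\ge1$, let $W(R)$ be the total weight of the pairs in $\mathcal R$ with $|p-q|\le Ra$. We claim that
$$W(R)\le CR^{\alpha},\qquad\alpha=5+\log_{32}\lambda .$$

Let $\mathcal R=\mathcal R(P,i)$. If $q\in P$, then either $q=p_0$ and $h\le CR$, or $q=p_l$ with $h<i\le l\le h+CR$. There are at most $CR^2$ such pairs, each of weight $1$. For the other pairs there are two cases.

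\textbf{Case 1}: $Ra<L_j/100$. By Lemma \ref{sep}(c), $q$ lies on one of the boundedly many chains that touch $P$. By (a) and (b), both $p$ and $q$ are within $CR$ bonds of the shared point. This gives at most $CR^2$ pairs, each of weight at most $\lambda$.

\textbf{Case 2}: $Ra\ge L_j/100$. Then $P$ has at most $CR$ points. Also $32^{J-j}\le CR$, so each weight is at most $CR^{\log_{32}\lambda}$. Let $l$ be the least level of a point within $Ra$ of an inner point of $P$. If $l\le j-2$, then (c) gives $Ra\ge L_l/100\ge16^{j-l-1}a/100$. Hence $a/a_l\le CR$, whatever the value of $l$. By (a) and (d), the points of level at least $l$ are $a_l/2$-separated. So at most $CR^4$ of them lie within $Ra$ of a given point.

This proves the claim for $\mathcal R(P,i)$. The same two cases prove it for $\mathcal R(V)$, where Case 1 involves only the four chains at $V$.

Summing over dyadic ranges, we find that the weighted sum of $(|p-q|/a)^{-\alpha-1}$ is at most $C$. By (d), every ratio $|p-q|/a$ is at least $1.01$. Raising the exponent from $\alpha+1$ to $s+1$ therefore gains a factor $1.01^{\alpha-s}$.
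\end{proof}

\section{Behavior of $E_s$ near the scaffold}\label{behavior}

\subsection{The main part}
Fix an admissible placement of the levels up to $m$, and a variation $v$ tangent to the slice. Put
$$\Lambda_j=\max\Bigl\{\frac{|v_p-v_q|}{|p-q|}:\ p\ne q,\ \lev(p),\lev(q)\le j\Bigr\}\qquad(0\le j\le m).$$
Since $v_{V_3}=0$, we have $|v_p|\le2\Lambda_j$ when $\lev(p)\le j$.

Let $\rho_j$ be the maximum of $a_P^{s+1}|\dot\tau_i-\dot\tau_1|$ over all chains $P$ of level $j$ and all $i$. For $j=0$, include in the maximum the quantities $a_P^{s+1}|\sum_q\dot\tau(V,q)|$, where $V$ is a vertex and $q$ runs over its four neighbors.

\begin{lemma}\label{mainpart}
There is a constant $C_1\ge1$ such that, for all large $s$,
$$\Lambda_0\le C_1\rho_0,\qquad\Lambda_j\le C_1(\Lambda_{j-1}+\rho_j)\quad(1\le j\le m).$$
\end{lemma}

\begin{proof}
Let $\Lambda_{-1}$ be the maximum of $|v_V|$ over the six vertices.

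\textbf{Step 1}: \emph{Bonds.} Let $P=(p_0,\dots,p_k)$ have level $j$, and put $a=a_P$. Let $\bar v_i$ be the orthogonal projection of $v_i$ to the tangent plane at the birth position $p_i^j$. Then
$$v_i-\bar v_i=\bigl(v_i\cdot(p_i^j-p_i)\bigr)\,p_i^j .$$
By \eqref{adm}, this vector has size at most $C\kappa\Lambda_j$, and its increments along $P$ have size at most $C\kappa\Lambda_ja$.

In \eqref{var}, replace the actual chain and $v$ by the straight chain $(p_i^j)$ and $\bar v$. This changes $p$ and $b$ by at most $C\kappa$, and it changes $v_p$ and $w$ by at most $C\kappa\Lambda_j$. Since $|b|=1+O(\kappa)$, the quantity $a^{s+1}\dot\tau_i$ changes by at most $Cs^2\kappa\Lambda_j=C\Lambda_j/s$. So Lemma \ref{chain} applies to $\bar v$ with
$$\rho=\bar\rho_j:=C(\rho_j+\Lambda_j/s),\qquad D\le C(\Lambda_{j-1}+\kappa\Lambda_j).$$
Let $U_j$ be the maximum of $|v_i-v_{i-1}|/a_P$ over the bonds of all chains $P$ of level $j$. We conclude that
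\begin{equation}\label{bonds}
U_j\le C(\Lambda_{j-1}+\rho_j+\Lambda_j/s).
\end{equation}

\textbf{Step 2}: \emph{Vertices.} We work on the straight chains of $X^0$ with the variation $\bar v$, and put $\bar\Lambda=\max_V|\bar v_V|$. At each vertex $V$, the sum of the four varied torques is at most $C\bar\rho_0F$. Take its inner product with $V\times\bar v_V$, and add over the vertices.

An edge $e=(p_0,\dots,p_k)$ contributes $\dot\tau_1\cdot(p_0\times\bar v_0)-\dot\tau_k\cdot(p_k\times\bar v_k)$. We have $\nu\cdot(p_i\times\bar v_i)=x_i$ and $x_k-x_0=\dot\ell_e$. By the second formula of Lemma \ref{chain}, the contribution is
$$-\frac{F'(\theta)}k\,\dot\ell_e^2+O\bigl(F(\bar\Lambda+\bar\rho_0)\bar\Lambda\bigr).$$
Since $k\theta=\pi/2$, inequality \eqref{stiff} gives $-F'(\theta)/k\ge sF/\pi$. The variation $\bar v$ satisfies the hypotheses of Lemma \ref{rigid}. Hence $c_0s\bar\Lambda^2\le C(\bar\Lambda+\bar\rho_0)\bar\Lambda$.For large $s$ this gives $\bar\Lambda\le C\bar\rho_0$. Therefore
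\begin{equation}\label{vertices}
\Lambda_{-1}\le C(\rho_0+\Lambda_0/s).
\end{equation}

\textbf{Step 3}: \emph{Arbitrary pairs.} Let $p$ and $q$ have level at most $j$. If they lie on one chain of level $j$, adding over the bonds between them gives $|v_p-v_q|\le CU_j|p-q|$.

Suppose that they do not. If $p$ is an inner point of a chain of level $j$, let $p^*$ be the nearest end of that chain. Otherwise let $p^*=p$. Define $q^*$ in the same way. Lemma \ref{sep}(a)--(c) gives $|p-p^*|+|q-q^*|\le C|p-q|$. The points $p^*$ and $q^*$ have level less than $j$, or are vertices if $j=0$. Passing from $p$ to $q$ through $p^*$ and $q^*$, we get
\begin{equation}\label{pairs}
\Lambda_j\le C(\Lambda_{j-1}+U_j).
\end{equation}

Now combine \eqref{bonds}, \eqref{vertices} and \eqref{pairs}. For large $s$, the terms $\Lambda_j/s$ are absorbed into the left side.
\end{proof}

From now on, $\lambda=2C_1$ and $\varepsilon=1.01^{-s}$. The constant $C_1$ was obtained without Lemma \ref{tail}, so this choice is not circular. Passing to the next level can amplify a displacement by a bounded factor, while the reaction on the preceding level carries the factor $\varepsilon$.

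\subsection{Switching on a level}
Fix $m\le J$, and consider the points of level at most $m$. For $t\in[0,1]$ we define an energy $\E_t$ with $\E_1=E_s$.

If $m=0$, let $\E_t=E_{\rm bond}+tE_{\rm rest}$. Here $E_{\rm bond}$ is the sum of $|p-q|^{-s}$ over the bonds, and $E_{\rm rest}$ is the sum over all other pairs. Put $G_p=s^{-1}p\times\nabla_p\E_t$.

If $m\ge1$, call the points of level $m$ \emph{new} and the others \emph{old}. Let
$$\E_t=E_{\rm old}+tE_{\rm bond}+t^2E_{\rm rest}.$$
Here $E_{\rm old}$ is the energy of the old points, $E_{\rm bond}$ is the sum over the bonds of the chains of level $m$, and $E_{\rm rest}$ is the sum over the remaining pairs. Put $G_p=s^{-1}p\times\nabla_p\E_t$ for old $p$, and $G_p=(st)^{-1}p\times\nabla_p\E_t$ for new $p$.

In all cases $G_p=\sum_qc_{pq}(t)\,\tau(p,q)$ with $c_{pq}\in\{1,t,t^2\}$, so $G_p$ is also defined at $t=0$. The coefficients have three properties.
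\begin{enumerate}
\item[(i)] $c_{pq}=1$ if $p$ is an inner point of a chain and $q$ is adjacent to it in that chain. The same holds if $p$ is a vertex and $q$ is one of its neighbors.
\item[(ii)] $c_{pq}=c_{qp}$ if $p$ and $q$ are inner points of the same chain.
\item[(iii)] $c_{pq}$ is constant unless $p$ or $q$ has level $m$.
\end{enumerate}

The \emph{reduced system} is the system $G_p=0$ on the slice, with the equation at $V_3$ omitted and the equation at $V_1$ replaced by $G_{V_1}\cdot e_2=0$. It has as many equations as unknowns. For $t>0$, and for all $t$ if $m=0$, it is the critical point equation of $\E_t$ on the slice, up to invertible linear changes of the equations.

The omitted equations follow from the others. Indeed, antisymmetry of $\tau$ gives the identity $\sum_{\rm old}G_p+t\sum_{\rm new}G_p=0$, or $\sum G_p=0$ if $m=0$. Moreover $G_{V_1}\perp V_1$ and $G_{V_3}\perp e_3$, and the vectors $V_1,e_2,e_3$ are independent. So the three omitted components are linear combinations, with smooth coefficients, of the retained ones. At a solution, the linearized reduced system therefore implies that $\dot G_p=0$ for every $p$.

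\subsection{Nondegeneracy}

\begin{proposition}\label{linear}
There is a constant $C_2$ such that the following holds for all large $s$. Let $(X,t)$ be an admissible solution of the reduced system, and let $(v,\dot t)$ solve its linearization. Then
$$\Lambda_j\le C_2\,\varepsilon\,\lambda^{j-m}\,|\dot t|\qquad(0\le j\le m).$$
In particular, the linearization with respect to $X$ is invertible.
\end{proposition}

\begin{proof}
Let $P=(p_0,\dots,p_k)$ have level $j$. By (i), (ii) and the antisymmetry of $\tau$,
$$\sum_{h=1}^{i-1}G_{p_h}=\tau_i-\tau_1+\sum_{(p,q)\in\mathcal R(P,i)}c_{pq}\,\tau(p,q).$$
Similarly, $G_V$ is the sum of the four bond torques at $V$ and a sum over $\mathcal R(V)$. The variations of the left sides vanish. So $\rho_j$ is controlled by the variations of the sums over the sets $\mathcal R$.

Put $\|v\|=\max_l\lambda^{-l}\Lambda_l$. For a pair $(p,q)\in\mathcal R$, let $\omega=\lambda^{\max\{\lev(q)-j,0\}}$ be its weight. By \eqref{varbound},
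$$|\dot\tau(p,q)|\le(s+5)\,\lambda^j\,\omega\,\|v\|\,|p-q|^{-s-1}.$$
By (iii), $\dot c_{pq}=0$ unless $\omega=\lambda^{m-j}$. Hence $|\dot c_{pq}|\le2\lambda^{j-m}\omega|\dot t|$. Lemma \ref{tail} now gives
$$\lambda^{-j}\rho_j\le C\varepsilon\bigl(s\|v\|+\lambda^{-m}|\dot t|\bigr).$$

On the other hand, $\lambda=2C_1$, so Lemma \ref{mainpart} gives
$$\|v\|\le\tfrac12\|v\|+C_1\max_j\lambda^{-j}\rho_j .$$
Since $s\varepsilon\to0$ as $s\to\infty$, we obtain $\|v\|\le C_2\varepsilon\lambda^{-m}|\dot t|$ for large $s$. If $\dot t=0$, then all $\Lambda_j$ vanish, and so $v=0$.
\end{proof}

\subsection{Existence of critical points}

\begin{theorem}\label{existence}
There is an absolute constant $s_0$ with the following property. Let $s\ge s_0$, $K\ge K_0$ and $J\ge2$. Then the scaffold can be constructed so that, for every $m\le J$, the placement $Y^m$ is admissible and is a nondegenerate critical point of $E_s$. The numbers of bonds in the chains of level $J$ may be prescribed arbitrarily in $[K/2,K]$, and $Y^0,\dots,Y^{J-1}$ do not depend on them.
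\end{theorem}

\begin{proof}
We prove by induction on $m$ that $Y^m$ exists and that it satisfies
\begin{equation}\label{boot}
|(p-q)-(p^j-q^j)|\le2C_2\varepsilon\sum_{i=j}^m\lambda^{j-i}\,|p^j-q^j|\qquad\bigl(\lev(p),\lev(q)\le j\le m\bigr).
\end{equation}
The coefficient on the right is at most $4C_2\varepsilon$, which is less than $\kappa/2$ for large $s$.

The placement $X^m$ solves the system at $t=0$. For $m=0$ this holds because the chains are straight and opposite torques cancel at the vertices. For $m\ge1$ it holds because $Y^{m-1}$ is critical and the new chains are straight. Also, $X^m$ satisfies \eqref{boot} with the term $i=m$ left out.

By Proposition \ref{linear} and the implicit function theorem, $X^m$ is the starting point of a smooth path $X(t)$ of solutions. As long as the path is admissible,
$$\Bigl|\frac d{dt}(p-q)\Bigr|\le C_2\varepsilon\lambda^{j-m}|p-q|\le2C_2\varepsilon\lambda^{j-m}|p^j-q^j|$$
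for $p,q$ of level at most $j$. Thus \eqref{boot} holds along the path. The path stays in a compact subset of the interior of the admissible set, and so it extends to $t=1$.

Put $Y^m=X(1)$. It is critical for $E_s$, and its Hessian on the slice is nondegenerate. The slice is complementary to the orbit of the rotation group, so $Y^m$ is nondegenerate. None of the lower bounds imposed on $s$ depends on $J$ or $K$.
\end{proof}

\subsection{The Morse index}

\begin{theorem}\label{index}
After increasing $s_0$ by an absolute amount, the index of $Y^m$ is $\#Y^m-6$.
\end{theorem}

\begin{proof}
By Proposition \ref{linear}, the index of $\E_t$ at $X(t)$ on the slice is constant for $t\in(0,1]$. If $m=0$, it is constant for $t\in[0,1]$.

Let $m=0$ and $t=0$. By Lemma \ref{chainindex}, the block of the Hessian that belongs to the inner points is nondegenerate, with index $\#Y^0-6$. Eliminating these points leaves the function $\sum_ekf(\ell_e/k)$ of the vertices, where $k$ is the number of bonds on an edge. Its Hessian is
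$$\frac{f''(\theta)}k\sum_e\dot\ell_e^2+f'(\theta)\sum_e\ddot\ell_e\ \ge\ sF\Bigl(\frac{c_0s}\pi-C\Bigr)\max_V|v_V|^2,$$
by \eqref{stiff} and Lemma \ref{rigid}. This is positive definite for large $s$.

Let $m\ge1$. As $t\to0$, the Hessian in the old and new variables has the form
$$\begin{pmatrix}H_{\rm old}+O(t)&O(t)\\O(t)&t\,(H_{\rm new}+O(t))\end{pmatrix}.$$
Here $H_{\rm old}$ is the Hessian at $Y^{m-1}$, and $H_{\rm new}$ is the direct sum of the Hessians of the new chains with fixed ends. Rescale the new variables by $t^{-1/2}$. The matrix then converges to $H_{\rm old}\oplus H_{\rm new}$. So the indices add, and by Lemma \ref{chainindex} each new point contributes one.
\end{proof}

\section{Counting the critical points}\label{count}

\begin{proof}[Proof of Parts I and II]
There are $M=2\cdot64^{J-1}$ chains of level $J$. For $2\le j<J$, the number of points of level $j$ is
$$2\cdot64^{j-1}\bigl(32^{J-j}K-1\bigr)=2^{j-J}MK-2\cdot64^{j-1}.$$
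Levels $0$ and $1$ together have at most $C/a_0\le C\,2^{-J}MK$ points. So for large $J$, the number $n'$ of points of level less than $J$ satisfies $|n'/(MK)-1|\le0.01$.

Let $n$ be large. Choose $J$ such that $K_0\le n/(1.75M)<64K_0$, and put $K=\lfloor n/(1.75M)\rfloor$. The scaffold has exactly $n$ points if and only if the numbers of bonds $k_P$ of the chains of level $J$ satisfy
$$\sum_P(k_P-1)=n-n'.$$
The mean value of $k_P$ required by this equation lies in $[0.73K,0.78K]$.

Fix a solution in which every $k_P$ is within $1$ of the mean. In each of the $M/2$ pairs of twins, either keep the two numbers or move one bond from the first twin to the second. This gives $2^{M/2}$ different solutions, all with values in $[K/2,K]$. By Theorems \ref{existence} and \ref{index}, each yields a nondegenerate critical configuration of $n$ points with index $n-6$.

It remains to bound how many of these can be congruent. Say that $p$ \emph{sees} $q\ne p$ if $|p-q|$ is at most $1.005$ times the distance from $p$ to its nearest point. By Lemma \ref{sep}(d), a vertex sees exactly its four neighbors, and an inner point sees exactly its two neighbors in its own chain. So the vertices are determined by the metric. The inner points of a chain form a maximal path of non-vertices that see each other, and its ends are the two further points that this path sees. Hence an isometry between two of our configurations takes vertices to vertices, chains to chains and ends to ends.

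No two chains have the same pair of ends. Suppose that the isometry preserves the labels of the six vertices. By induction on the level, it then preserves the labels of all chains and their points, and so the two configurations have the same numbers $k_P$. It follows that a congruence class contains at most $6!$ of our configurations.

Since $M\ge n/(112K_0)$, the number of classes is at least $2^{n/(224K_0)}/720$. This is at least $e^{cn}$ for large $n$.
\end{proof}

\section{Extension to all exponents}\label{rings}

For a fixed small exponent, the tail in Lemma \ref{tail} is no longer small. We recover an exponentially small tail by using dense rings. Aligned and staggered rings are a classical source of symmetric equilibria; see \cite{LMR} for point vortices. We show that every pattern of aligned and staggered rings occurs. In this section, constants may depend on $s$ and $\beta$.

\begin{proof}[Proof of Part III]
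Use the longitude $\phi$ and the coordinate $t$ for which the height is $\tanh t$. For two points with $u=t'-t>0$,
\begin{equation}\label{mercator}
|p-p'|^2=\frac{e^u\,|1-e^{-u+i(\phi'-\phi)}|^2}{\cosh t\cosh t'}.
\end{equation}

Fix a word $\omega\in\{0,1\}^m$. For $t_1<\dots<t_m$, let the $i$-th ring consist of the $k$ points with $t=t_i$ and $\phi\in(2\mathbb Z+\omega_i)\pi/k$. The configuration is invariant under rotation by $2\pi/k$, and under reflection in the meridian plane of each of its points. So it is critical for $E_s$ as soon as it is critical with respect to $(t_1,\dots,t_m)$.

Put $w_i=\cosh^{s/2}t_i\ge1$. Write $(1-z)^{-s/2}=\sum_{a\ge0}\gamma_az^a$, so that $\gamma_a\asymp(1+a)^{s/2-1}$. Expanding \eqref{mercator} and averaging over the rings gives
$$k^{-2}E_s=\sigma\sum_iw_i^2+\sum_{i<j}w_iw_j\,B_{ij}(t_j-t_i),\qquad B_{ij}(u)=\sum_{k\mid a-b}\pm\gamma_a\gamma_b\,e^{-(a+b+s/2)u}.$$
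Here $\sigma=\frac1{2k}\sum_{l=1}^{k-1}(2\sin\frac{\pi l}k)^{-s}$, so $c\le\sigma\le C(1+k^{s-1})\log k$. The signs depend on $\omega$, but the terms with $a=b$ are positive. Their sum is
$$B(u)=\sum_a\gamma_a^2\,e^{-(2a+s/2)u}.$$
All other terms have $a+b\ge k$. Therefore
\begin{equation}\label{ringtail}
|B_{ij}(u)-B(u)|\le e^{-ku/2}\,(1-e^{-u/2})^{-s}.
\end{equation}
The function $B$ is decreasing and log-convex. For $0<u\le1$ it satisfies
$$B(u)\le C(1+u^{1-s})\log(2/u),\qquad-B'(u)\ge cu^{-s}.$$

\emph{The main part.} Let $\Phi$ be the function obtained from $k^{-2}E_s$ by replacing every $B_{ij}$ by $B$. We consider it on the closed chamber $t_1\le\dots\le t_m$, where it may take the value $+\infty$. Each product $w_iw_jB(t_j-t_i)$ is log-convex. The sum $\sigma\sum w_i^2$ has Hessian at least $c$ times the identity. So $\Phi$ is uniformly convex, and it has a minimizer $t^0$.

Testing with $t_i=i/m$ shows that the minimum $\mu$ satisfies
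$$\mu\le C(m^2+m^s+mk^{s-1})\log^2k .$$
Since $m\le k^{1/\beta}$ and $\beta>\max\{1,2/s\}$, there is $\epsilon\in(0,\frac12)$ such that $\mu\le k^{s(1-2\epsilon)}$ for large $k$.

Now translate $t_{i+1}^0,\dots,t^0_m$ upward at unit speed. The derivative of $\Phi$ is nonnegative. Since $|(\log\cosh)'|\le1$, the factors $w_l$ contribute at most $s\mu$ to it. The factors $B$ contribute at most $B'(t^0_{i+1}-t^0_i)$, where $B'(0)=-\infty$. Hence $-B'(t^0_{i+1}-t^0_i)\le s\mu$. For large $k$, all the gaps $t^0_{i+1}-t^0_i$ are therefore at least $\Delta:=k^{\epsilon-1}$.

\emph{The tail.} On the Euclidean ball of radius $\Delta/4$ about $t^0$, all gaps are at least $\Delta/2$, and $w_i^2\le C\mu$. By \eqref{ringtail},
$$|k^{-2}E_s-\Phi|\le k^Ce^{-k^\epsilon/4}$$
on this ball. On its boundary, $\Phi\ge\mu+c\Delta^2$. So for large $k$, the minimum of $E_s$ over the ball is attained in the interior. This gives a critical configuration for every word $\omega$.

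\emph{Congruences.} A point of the $i$-th ring is within $2\pi/(k\cosh t_i)$ of its two neighbors in the ring. By \eqref{mercator}, it is at least $(1-e^{-\Delta/2})/\cosh t_i$ from every other ring, and this is larger. So an isometry between two such configurations takes rings to rings, and hence preserves the axis. It can change the word only by reversing it or by exchanging $0$ and $1$. This leaves at least $2^{m-2}$ classes.
\end{proof}

\section{Applications}\label{applications}

\subsection{Thomson's problem}

\begin{corollary}
Let $s>0$ and $\alpha<\min\{\frac12,\frac s{s+2}\}$. Then $\N_s(n)\ge\exp(n^\alpha)$ for infinitely many $n$. For the Coulomb energy this holds for every $\alpha<1/3$.
\end{corollary}

\begin{proof}
Choose $\beta>\max\{1,2/s\}$ with $1/(1+\beta)>\alpha$. Apply Part III with $k=\lceil m^\beta\rceil$.
\end{proof}

\subsection{Spheres of higher dimension}

\begin{corollary}
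Let $d\ge2$, $s\ge s_0$ and $n\ge n_0$. The Riesz $s$-energy of $n$ points on $S^d$ has at least $e^{cn}$ pairwise noncongruent critical configurations.
\end{corollary}

\begin{proof}
Place the configurations of Part I on a great two-sphere. The gradient of the energy at each point lies in the linear span of the configuration, so they remain critical. Each of them spans $\R^3$. A congruence between two of them in $S^d$ therefore restricts to a congruence in $S^2$.
\end{proof}

\section*{Commonly used notation}

\begin{center}
\begin{tabular}{r p{10.5cm}}
\toprule
$E_s$, $\N_s(n)$ & Riesz energy; number of its critical configurations up to isometry\\
$\tau(p,q)$, $\tau_i$, $F$ & torque of a pair; torque of a bond; its size in a straight chain\\
$P,Q$; $a_P$ & chains; length of the bonds of $P$ at birth\\
$J$, $K$, $M$ & last level; bound for the number of bonds in its chains; number of its chains\\
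$L_j$, $a_j$ & scale and nominal spacing of level $j$\\
$X^j$, $Y^j$ & placement at the birth of level $j$; the critical point obtained from it\\
$\kappa$, $\eta$, $\varepsilon$ & $s^{-3}$; geometric error; $1.01^{-s}$\\
$\mathcal R(P,i)$, $\mathcal R(V)$ & pairs that make up the tail\\
$\Lambda_j$, $\rho_j$, $\lambda$ & Lipschitz constant of a variation; variation of the torque imbalance; weight per level\\
$\E_t$, $G_p$ & interpolating energy; normalized total torque at $p$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
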